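\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ha}{\widehat\alpha}
\newcommand{\hr}{\widehat\rho}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Irrational Waldschmidt constants]{Irrational Waldschmidt constants and asymptotic resurgences of symmetric configurations of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
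We exhibit twelve points of $\P^2(\Q)$, symmetric under a reflection, whose ideal is generated by three quartics and has Waldschmidt constant $(28+\sqrt{10})/9$. The asymptotic resurgence of this ideal is irrational as well. Irrational Waldschmidt constants were recently shown to occur for very general points, but that result gives no example with algebraic coordinates.

We also show that every real quadratic field is generated by the Waldschmidt constant of a set of rational points, that irrational values occur over finite fields of every odd characteristic, and that both invariants take infinitely many values on sets of twelve complex points. The proofs pass to a quotient of the blowup, where there is an anticanonical curve and the negative curves can be controlled.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $I\subset S=\C[x,y,z]$ be the ideal of $n$ distinct points of $\P^2$. Its symbolic power $I^{(m)}$ is generated by the forms with multiplicity at least $m$ at every one of the points. Writing $\alpha$ for the initial degree of an ideal, the \emph{Waldschmidt constant} and the \emph{asymptotic resurgence} of $I$ are
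$$\ha(I)=\lim_{m\to\infty}\frac{\alpha(I^{(m)})}{m},\qquad
\hr(I)=\sup\Big\{\frac mr : I^{(mt)}\not\subseteq I^{rt}\text{ for all }t\gg0\Big\}.$$
If $I$ is generated in degrees at most $\omega(I)$, then by \cite{GHV13}
\begin{equation}\label{eq-GHV}
\frac{\alpha(I)}{\ha(I)}\leq \hr(I)\leq\frac{\omega(I)}{\ha(I)}.
\end{equation}

Bauer, Di Rocco, Harbourne, Huizenga, Seceleanu and Szemberg \cite{BDHHSS} studied these invariants for the Klein and Wiman configurations by means of invariant negative curves on the blowup. For the Wiman configuration they found $\ha=27/2$ and $\hr=32/27$. At the other extreme, Nagata's conjecture, for which OpenAI has recently given a proof \cite{OAI26} (see also \cite{Tev26,Ito26}), says that $\ha=\sqrt n$ for $n\geq10$ very general points. So irrational values exist. However, a statement about very general points excludes countably many subvarieties, and these could contain every configuration with algebraic coordinates. As far as we know, all the values computed so far for plane configurations over number fields or finite fields are rational. We show that irrational values occur there too, already for small explicit configurations.

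\subsection{Twelve rational points}

\begin{theorem}\label{thm-twelve}
Let $I$ be the ideal of the twelve points
\begin{gather*}
[1:0:0],\quad [0:1:0],\quad [15:4:\pm10],\quad [80:9:\pm30],\\
[255:16:\pm68],\quad [624:25:\pm130],\quad [1295:36:\pm222].
\end{gather*}
Then $I$ is generated by three quartics, and
$$\ha(I)=\frac{28+\sqrt{10}}{9}\approx3.4625,\qquad \hr(I)=\frac{56-2\sqrt{10}}{43}\approx1.1552.$$
\end{theorem}

Like the Klein and Wiman ideals, this ideal has three generators of the same degree. Its symbolic Rees algebra $\bigoplus_m I^{(m)}$ is not Noetherian, since otherwise $\ha(I)$ would be computed by one of finitely many generators.

At least ten points are needed for an irrational value. Indeed, at most nine points have $\ha\leq3$. If $\ha<3$, then the blowup has big anticanonical class, so its effective cone is rational polyhedral \cite{TVV11}.

\subsection{Real quadratic fields and finite fields}

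\begin{theorem}\label{thm-fields}
For $s\geq5$, let $I$ be the ideal of the $4s+1$ points
$$[0:0:1]\qquad\text{and}\qquad[\lambda^4-1:\lambda^2:\pm(\lambda^3+\lambda)],\quad \lambda=2,3,\ldots,2s+1.$$
Then
$$\ha(I)=4+\sqrt{1-4/s}.$$
In particular, every real quadratic field is generated by the Waldschmidt constant of a finite subset of $\P^2(\Q)$.
\end{theorem}

Both theorems use that certain products of parameters are not roots of unity, which cannot be arranged over a finite field. A different configuration avoids this requirement.

\begin{theorem}\label{thm-finite}
For every odd prime $p$ there are $31$ distinct points of $\P^2$, defined over a finite field of characteristic $p$, whose ideal has Waldschmidt constant $(51+\sqrt{21})/10$.
\end{theorem}

\subsection{Variation in families}

The twelve points move in a family, and on a Zariski dense set of its members there is an unexpected invariant curve. As for the curve of degree $90$ on the Wiman blowup in \cite{BDHHSS}, the local conditions defining this curve are globally dependent. Here the dependence has a simple cause, and the curves have unbounded degree.

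\begin{theorem}\label{thm-values}
On the space of configurations of twelve distinct points of $\P^2(\C)$, each of $\ha$ and $\hr$ takes infinitely many values. In particular, neither is a constructible function.
\end{theorem}

See \cite{FGHLMS} for earlier work on the possible values of $\ha$.

\subsection{Anticanonical quotients}

The lower bound in Theorem \ref{thm-twelve} comes from a class of square zero on the blowup $X$ which meets $K_X$ positively. Adjunction on $X$ says little about curves near such a class. On the quotient by the reflection, the ramification accounts for all of this canonical degree, and there is an anticanonical curve orthogonal to the class. Only $(-1)$-curves and $(-2)$-curves then need to be examined.

The theory of anticanonical surfaces which we use is due to Looijenga \cite{Lo81} and Harbourne \cite{Ha97}. Nef classes of square zero orthogonal to the canonical class are familiar on very general blowups; see \cite{dF10,CHMR13}. The class used for Theorem \ref{thm-fields} is a specialization of one that Dionne and Roth \cite{DR} found on blowups of $\P^1\times\P^1$. Laface and Ugaglia \cite{LU26} recently combined that class with a degeneration and a dihedral quotient to obtain irrational Seshadri constants at very general points. Lesieutre \cite{Les14} discovered that an irrational class can lose nefness on a dense set of parameters, and the same phenomenon underlies Theorem \ref{thm-values}. Failure of finite generation for points over finite fields goes back to Totaro \cite{To08}.

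Our results fall short of Nagata's conjecture for points with algebraic coordinates, since all our constants are strictly less than $\sqrt n$. They also leave the SHGH and bounded negativity conjectures open.

\subsection*{Conventions} The ground field is $\C$, except that \S\ref{sec-nef} holds over any algebraically closed field and \S\ref{sec-posChar} concerns $\overline\F_p$. A form is \emph{$m$-uple} at a point if it vanishes there to order $m$ or more. No computer calculations are used.

\subsection*{Organization of the paper} The configurations are introduced in \S\ref{sec-prelim}. In \S\ref{sec-nef} we give an upper bound for Waldschmidt constants and a test for nefness. We compute the Waldschmidt constants of Theorems \ref{thm-twelve} and \ref{thm-fields} in \S\ref{sec-neg}, and construct the unexpected curves in \S\ref{sec-unexpected}. In \S\ref{sec-gens} we find generators for the ideal of the twelve points, which finishes the proofs of Theorems \ref{thm-twelve} and \ref{thm-values}. Theorem \ref{thm-finite} is proved in \S\ref{sec-posChar}.

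\section{Preliminaries}\label{sec-prelim}

\subsection{A reflection and an invariant quartic}

Let $\sigma$ be the reflection $z\mapsto -z$. It fixes the point $o=[0:0:1]$ and each point of the \emph{mirror} $z=0$. Put $q_1=[1:0:0]$ and $q_2=[0:1:0]$, and let $Q$ be the quartic defined by
$$\Phi=x^2y^2+4y^2z^2-z^4.$$
It is double at $q_1$ and $q_2$, and these are its only points with $yz=0$. The map
$$\lambda\mapsto p(\lambda)=[\lambda^2-\lambda^{-2}:1:\lambda+\lambda^{-1}]$$
is an isomorphism from $\C\setminus\{0,\pm\sqrt{-1}\}$ onto $Q\setminus\{q_1,q_2\}$. In the chart $y=1$ its inverse is $\lambda=(z+x/z)/2$. We have $\sigma p(\lambda)=p(-\lambda)$.

The ring of invariants of $\sigma$ is $\C[x,y,u]$ with $u=z^2$, so $\P^2/\sigma=\P(1,1,2)$. The image of $o$ is the vertex of this cone. We keep the names $q_1,q_2$ and ``mirror'' for the images of these objects. Let $\overline Q$ be the image of $Q$. It misses the vertex, and it has a node at $q_1$ with tangents $u=\pm y$. The rest of $\overline Q$ is the hyperbola $(u-2)^2-x^2=4$ in the chart $y=1$. We identify this hyperbola with $\C^*$ by means of the coordinate $\mu=\lambda^2$:
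$$x=\mu-\mu^{-1},\qquad u=\mu+2+\mu^{-1}.$$
The point $q_2$ is $\mu=-1$. There $x$ has a simple zero and $u$ has a double zero, so $\overline Q$ is tangent to the mirror.

For an invariant form $G\in\C[x,y,u]$, define the Laurent polynomial
$$\res G=G(\mu-\mu^{-1},\,1,\,\mu+2+\mu^{-1}).$$
It vanishes identically if and only if $\Phi$ divides $G$. The node of $\overline Q$ ties together the two extreme coefficients of $\res G$.

\begin{lemma}\label{lem-res}
Let $G$ be an invariant form of degree $d>0$, and let $\gamma$ be the coefficient in $G$ of a monomial $x^{d-2l}u^l$. Suppose every other monomial $x^ay^bu^c$ of $G$ has $b+c>l$. Then
$$\res G=\gamma\mu^{d-l}+\cdots+(-1)^d\gamma\mu^{-(d-l)},$$
where the omitted terms have exponents strictly between the two shown. If $\gamma\neq0$, then $\res G$ has $2(d-l)$ roots in $\C^*$, counted with multiplicity, and their product is $\pm1$.
\end{lemma}

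\begin{proof}
We have $\res(x^ay^bu^c)=\mu^{a+c}+\cdots+(-1)^a\mu^{-(a+c)}$, and $a+c=d-(b+c)$.
\end{proof}

\subsection{The configurations}

Call $\lambda_1,\ldots,\lambda_r\in\C$ \emph{admissible} if the numbers $\mu_i=\lambda_i^2$ are distinct and different from $0$ and $-1$. Then the $2r$ points $p(\pm\lambda_i)$ are distinct, and the quotient map is \'etale at each of them. Let $\overline p_i\in\overline Q$ be the image of $p(\pm\lambda_i)$. We consider the configurations
\begin{align*}
\cA&=\{q_1,q_2\}\cup\{p(\pm\lambda_i):1\leq i\leq5\},\\
\cB&=\{o\}\cup\{p(\pm\lambda_i):1\leq i\leq 2s\}\qquad(s\geq5),
\end{align*}
with ideals $I_\cA$ and $I_\cB$. Taking $\lambda_i=i+1$ gives the points of Theorems \ref{thm-twelve} and \ref{thm-fields}. For $\cA$ we also set
$$\theta=\mu_1\cdots\mu_5,\qquad \Pi(\mu)=(\mu-\mu_1)\cdots(\mu-\mu_5),$$
so that $\Pi(0)=-\theta$.

\section{Nef divisors and bounds on the Waldschmidt constant}\label{sec-nef}

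Our upper bounds come from a dimension count and one auxiliary curve.

\begin{lemma}\label{lem-upper}
Let $I$ be the ideal of distinct points $p_1,\ldots,p_n\in\P^2$, and let $F\neq0$ be a form of degree $e$ which is $k_i$-uple at $p_i$. Suppose real numbers $t,c>0$ and $a,w_1,\ldots,w_n\geq0$ satisfy
$$t^2=\sum w_i^2,\qquad et=\sum k_iw_i,\qquad w_i+ak_i=c\ \text{ for all }i.$$
Then $\ha(I)\leq\frac1t\sum w_i$.
\end{lemma}

\begin{proof}
Let $\epsilon>0$. Since $t^2=\sum w_i^2$, for large $N$ there is a nonzero form of degree $\lceil N(t+\epsilon)\rceil$ which is $\lceil Nw_i\rceil$-uple at each $p_i$. Its product with $F^{\lceil Na\rceil}$ lies in $I^{(\lfloor Nc\rfloor)}$. Hence $\ha(I)\leq(t+ae)/c$. Finally,
$$c\sum w_i=\sum w_i(w_i+ak_i)=t(t+ae).\qedhere$$
\end{proof}

\begin{proposition}\label{prop-upper}
For all admissible parameters we have
$$\ha(I_\cA)\leq\frac{28+\sqrt{10}}9,\qquad \ha(I_\cB)\leq4+\sqrt{1-4/s}.$$
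\end{proposition}

\begin{proof}
Apply Lemma \ref{lem-upper} with $F=\Phi$. For $\cA$ take $t=10-\sqrt{10}$ and $a=\sqrt{10}-3$. Take $(k_i,w_i)=(2,5-\sqrt{10})$ at $q_1,q_2$ and $(k_i,w_i)=(1,2)$ at the other ten points. The resulting bound is
$$\frac{30-2\sqrt{10}}{10-\sqrt{10}}=\frac{28+\sqrt{10}}9.$$
For $\cB$ put $\delta=\sqrt{s(s-4)}$, and take $t=s$ and $a=\delta-1$. Take $(k_i,w_i)=(0,\delta)$ at $o$ and $(k_i,w_i)=(1,1)$ at the other $4s$ points. The resulting bound is $(4s+\delta)/s$.
\end{proof}

For the lower bounds we need nef classes. The \emph{positive cone} of a smooth projective surface is the set of real classes with nonnegative square and nonnegative degree. By the Hodge index theorem, any two of its elements meet nonnegatively. Also, a class with nonnegative square lies in the positive cone as soon as it meets some nef and big class nonnegatively. The following is standard; compare \cite{Ha97}.

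\begin{lemma}\label{lem-nef}
Let $Y$ be a smooth projective surface and $D\in|-K_Y|$. Let $T$ be a class in the positive cone which is orthogonal to every component of $D$. If $R$ is an irreducible curve with $T\cdot R<0$, then one of the following holds.
\begin{enumerate}
\item $R^2=-1$ and $R\cdot D=1$.
\item $R^2=-2$ and $R$ is disjoint from $D$.
\end{enumerate}
If $K_Y^2=-1$, then case (1) does not occur.
\end{lemma}

\begin{proof}
The curve $R$ is outside the positive cone, so $R^2<0$. It is not a component of $D$, so $R\cdot D\geq0$. By adjunction, $R^2-R\cdot D$ is an even integer which is at least $-2$. This leaves only the two stated cases.

If $K_Y^2=-1$ and (1) holds, then $R+D$ is effective and has square zero. It therefore lies in the positive cone, and $T\cdot R=T\cdot(R+D)\geq0$, a contradiction.
\end{proof}

\section{Negative curves on the quotient surfaces}\label{sec-neg}

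Throughout this section the parameters are admissible and satisfy
\begin{equation}\label{eq-open}
|\lambda_i|>1\qquad\text{for all }i.
\end{equation}
Let $\Sigma\to\P(1,1,2)$ be the minimal resolution, with exceptional curve $B$, and let $h$ be the pullback of $\OO(2)$. Then
$$h^2=2,\qquad B^2=-2,\qquad h\cdot B=0,\qquad K_\Sigma=-2h.$$
The curve $\overline Q$ has class $2h$, so it is anticanonical.

\subsection{The configuration $\cA$}

Let $Y_\cA$ be obtained from $\Sigma$ by nine blowups. We blow up the five points $\overline p_i$ and the two points $q_j$. Over each $q_j$ we then blow up the point corresponding to the direction of the mirror. Denote the total transforms of the exceptional curves by $e_i$, $f_j$ and $g_j$ respectively, and put
$$e=e_1+\cdots+e_5,\qquad f=f_1+g_1+f_2+g_2.$$
The ideals $(y^2,u)$ and $(x^2,u)$ pull back to $\OO(-f_1-g_1)$ and $\OO(-f_2-g_2)$. Their generators are sections of $\OO(2)$, so each class $h-f_j-g_j$ is nef.

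Let $C$ be the strict transform of $\overline Q$, and let $A$ be the strict transform of the first exceptional curve over $q_1$. By the description of $\overline Q$ in \S\ref{sec-prelim}, their classes are
$$C=2h-2f_1-f_2-g_2-e,\qquad A=f_1-g_1.$$
Thus $D=C+A=2h-f-e$ is anticanonical, and $D^2=-1$.

\begin{proposition}\label{prop-nefA}
The class $T=(10-\sqrt{10})h-(5-\sqrt{10})f-4e$ is nef on $Y_\cA$.
\end{proposition}

\begin{proof}
We have $T^2=T\cdot C=T\cdot A=0$ and $T\cdot h>0$. By Lemma \ref{lem-nef} it suffices to show $T\cdot R\geq0$ for each irreducible curve $R$ disjoint from $D$. We claim that $R\cdot e_i=0$ for all $i$.

The claim is clear if $R$ is contracted in $\P(1,1,2)$, because $R$ is not one of the curves $e_i$, which meet $C$. Otherwise $R$ is the strict transform of the curve defined by an invariant form $G$. Since $R$ misses $A$, the only possible tangent direction of this curve at $q_1$ is that of the mirror. In other words, the lowest order term of $G(1,y,u)$ is $\gamma u^l$ for some $\gamma\neq0$ and $l\geq0$. By Lemma \ref{lem-res}, the product of the roots of $\res G$ is $\pm1$.

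Since $R$ misses $C$, each of these roots is one of $-1,\mu_1,\ldots,\mu_5$. By \eqref{eq-open}, no $\mu_i$ can be a root. So $G$ vanishes at none of the points $\overline p_i$, which proves the claim.

It follows that $T\cdot R=(T+4e)\cdot R$. This is nonnegative, because
$$T+4e=\sqrt{10}\,h+(5-\sqrt{10})\sum_{j=1}^2(h-f_j-g_j)$$
is nef.
\end{proof}

\begin{corollary}\label{cor-A}
If \eqref{eq-open} holds, then $\ha(I_\cA)=(28+\sqrt{10})/9$.
\end{corollary}

\begin{proof}
Let $G\in I_\cA^{(m)}$ be a nonzero form of degree $d$. The product $G\cdot\sigma G$ is invariant of degree $2d$, and is $2m$-uple at all twelve points. Each of its monomials $x^ay^bu^c$ satisfies $b+2c\geq2m$ and $a+2c\geq2m$, so lies in both $(y^2,u)^m$ and $(x^2,u)^m$. Hence the class $dh-mf-2me$ is effective on $Y_\cA$. Intersecting with $T$ gives
$$2(10-\sqrt{10})d\geq4(5-\sqrt{10})m+40m,$$
that is, $d/m\geq(28+\sqrt{10})/9$. The opposite bound is Proposition \ref{prop-upper}.
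\end{proof}

\subsection{The configuration $\cB$}

Put $r=2s$. Let $Y_\cB$ be the blowup of $\Sigma$ at $\overline p_1,\ldots,\overline p_r$, with exceptional curves $e_i$, and let $e=\sum e_i$. The strict transform $D=2h-e$ of $\overline Q$ is an irreducible anticanonical curve. Now $D^2=8-r<-1$, so the $(-1)$-curves need a separate argument.

\begin{proposition}\label{prop-nefB}
The class $T=sh-\sqrt{s(s-4)}\,B-2e$ is nef on $Y_\cB$.
\end{proposition}

\begin{proof}
The class $P=sh-2e=(s-4)h+2D$ is orthogonal to $D$, so it is nef. It has $P^2=2s(s-4)>0$ and $P\cdot B=0$. Hence $T^2=T\cdot D=0$, and $T$ lies in the positive cone. Suppose $R$ is an irreducible curve with $T\cdot R<0$. We exclude both cases of Lemma \ref{lem-nef}.

In case (1), put $m_i=R\cdot e_i$. The sum $\sum m_i=2h\cdot R-1$ is odd and $r$ is even, so the $m_i$ are not all equal. There is an orthogonal decomposition
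$$R=R_0+\frac{1}{8-r}D+v,$$
where $R_0$ is in the span of $P$ and $B$, and $v$ is a combination of the $e_i$ whose coefficients sum to zero. At least $r-1$ pairs $i<j$ have $m_i\neq m_j$, so
$$-v^2=\frac1r\sum_{i<j}(m_i-m_j)^2\geq1-\frac1r.$$
Therefore
$$R_0^2=-1+\frac1{r-8}-v^2\geq\frac1{r-8}-\frac1r>0.$$
Also $R_0\cdot P=R\cdot P\geq0$, so $R_0$ lies in the positive cone. Then $T\cdot R=T\cdot R_0\geq0$, a contradiction.

In case (2), $R$ is neither $B$ nor one of the $e_i$, since these meet $T$ positively. So $R$ is the strict transform of the curve defined by an invariant form $G$ of degree $d>0$. Since $R$ misses $D$, we have $G(q_1)\neq0$, and every root of $\res G$ is one of the $\mu_i$. By Lemma \ref{lem-res} with $l=0$, there are $2d$ roots and their product is $\pm1$. This contradicts \eqref{eq-open}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fields}]
Let $G\in I_\cB^{(m)}$ be a nonzero form of degree $d$. Each monomial $x^ay^bu^c$ of $G\cdot\sigma G$ has $a+b\geq2m$, and vanishes to order $(a+b)/2$ along $B$. Hence $dh-mB-2me$ is effective on $Y_\cB$. Intersecting with $T$ gives
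$$2sd\geq2m\sqrt{s(s-4)}+8sm.$$
Together with Proposition \ref{prop-upper}, this proves the formula for $\ha(I_\cB)$.

Given a squarefree integer $n>1$, choose positive integers $w,j$ with $w^2-nj^2=1$, and put $s=2w+2$. Then $s(s-4)=4nj^2$, so $\ha(I_\cB)$ generates $\Q(\sqrt n)$.
\end{proof}

\section{Unexpected invariant curves}\label{sec-unexpected}

We now drop \eqref{eq-open} and consider $\cA$ when $\theta$ is a root of unity.

\begin{proposition}\label{prop-unexpected}
Let $w,j$ be positive integers with $w^2-10j^2=1$, and suppose $\theta^{4j}=1$. Put
$$d=20j-2w,\qquad k=10j-2w,\qquad m=4j.$$
Then there is a nonzero invariant form of degree $d$ which is $k$-uple at $q_1,q_2$ and $m$-uple at the other ten points of $\cA$. Consequently
$$\ha(I_\cA)\leq3+\frac{j}{w-j}<\frac{28+\sqrt{10}}9.$$
\end{proposition}

\begin{proof}
We have $3j<w<5j$, so $0<k<m$. Let $V$ be the space of invariant forms of degree $d$ which are $k$-uple at $q_1,q_2\in\P^2$. It has a basis of monomials $x^ay^bu^c$, indexed by the pairs $0\leq a,b\leq10j$ for which $a+b$ is even and at most $d$. The square contains $50j^2+10j+1$ pairs with even sum. Of these, $1+3+\cdots+(2w-1)=w^2$ have sum greater than $d$. Thus
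$$\dim V=40j^2+10j=5\binom{m+1}2.$$
This is exactly the number of conditions imposed by five $m$-uple points $\overline p_i$. We show that these conditions are dependent.

Let $G\in V$. Each monomial of $G$ has $a+2c\geq k$, so $\res G$ vanishes to order at least $k$ at $\mu=-1$. Each monomial also has $b+2c\geq k$, so Lemma \ref{lem-res} applies with $l=k/2$. Since $d$ is even and $2d-2k=5m$, we get
$$\res G=\mu^{-(d-k/2)}(\mu+1)^k\,g(\mu)$$
with $g\in U$. Here $U$ is the space of polynomials of degree at most $5m$ whose coefficients in degrees $0$ and $5m$ agree. It has dimension $5m$, and it contains $\Pi^m$ because $\Pi(0)^m=\theta^{4j}=1$.

Requiring $g$ to be a multiple of $\Pi^m$ is therefore at most $5m-1$ linear conditions on $G$. When they hold, $G$ vanishes to order at least $m$ along the smooth branch of $\overline Q$ at each $\overline p_i$. Being $m$-uple at $\overline p_i$ then takes at most $\binom m2$ further conditions. The total is at most $\dim V-1$, so the required form $G$ exists.

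The form $G\,\Phi^{m-k}$ has degree $6w-4j$ and is $(2w-2j)$-uple at all twelve points. This gives the first inequality. The second holds because $w>\sqrt{10}\,j$ and $3+1/(\sqrt{10}-1)=(28+\sqrt{10})/9$.
\end{proof}

\begin{example}
The smallest solution is $(w,j)=(19,6)$. If $\theta^{24}=1$, there is a curve of degree $82$ which is $22$-uple at two of the points and $24$-uple at the other ten, and $\ha(I_\cA)\leq45/13$.
\end{example}

\begin{corollary}\label{cor-values}
Fix $(\lambda_1,\ldots,\lambda_4)=(2,3,4,5)$. As $\lambda_5$ runs over the admissible values for which $\theta$ is a root of unity other than $\pm1$, the constant $\ha(I_\cA)$ takes infinitely many values.
\end{corollary}

\begin{proof}
Put $\alpha_0=(28+\sqrt{10})/9$. There are infinitely many such $\lambda_5$. For every $N\geq1$ the equation $w^2-10j^2=1$ has a positive solution with $N\mid j$, as one sees by solving Pell's equation for $10N^2$. So $\ha(I_\cA)<\alpha_0$ for each of these parameters, by Proposition \ref{prop-unexpected}.

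Fix $m\geq1$. By Corollary \ref{cor-A}, the inequality $\alpha(I_\cA^{(m)})\geq m\alpha_0$ holds for $\lambda_5=6$. By semicontinuity it holds for all but finitely many admissible $\lambda_5$. The Waldschmidt--Skoda inequality for points of the plane states that
$$\ha(I)\geq\frac{\alpha(I^{(m)})}{m+1};$$
see \cite{HaHu13}. Hence $\ha(I_\cA)\geq\frac m{m+1}\alpha_0$ for all but finitely many $\lambda_5$. The values in question thus have supremum $\alpha_0$, which they do not attain.
\end{proof}

\section{Generators and the asymptotic resurgence}\label{sec-gens}

\begin{proposition}\label{prop-gens}
If $\theta\neq\pm1$, then $I_\cA$ is generated by three quartics, and its minimal free resolution is
$$0\to S(-6)^2\to S(-4)^3\to I_\cA\to0.$$
\end{proposition}

\begin{proof}
We first construct two quartics besides $\Phi$. The invariant quartics through $q_1$ and $q_2$ are spanned by
$$x^3y,\quad x^2y^2,\quad xy^3,\quad x^2u,\quad xyu,\quad y^2u,\quad u^2.$$
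The map $\res$ sends them to the $6$-dimensional space of Laurent polynomials with exponents in $[-3,3]$ which vanish at $\mu=-1$. Its kernel is spanned by $\Phi$, so it is onto. Choose $G_1$ in this span with
$$\res G_1=\mu^{-3}(\mu+1)\Pi(\mu).$$
Let $\beta$ and $\beta'$ be the coefficients of $x^3y$ and $x^2u$ in $G_1$. Comparing extreme coefficients gives $\beta+\beta'=1$ and $\beta'-\beta=-\theta$. So $\beta=(1+\theta)/2\neq0$.

Likewise, $\res$ maps the $6$-dimensional space of invariant cubics isomorphically onto the Laurent polynomials with exponents in $[-3,3]$ whose coefficients of $\mu^3$ and $\mu^{-3}$ are opposite. Choose the cubic $G$ with
$$\res G=\mu^{-3}(\mu+\theta^{-1})\Pi(\mu),$$
and put $G_2=zG$. The coefficient of $x^3$ in $G$ is $1$, so $G(q_1)\neq0$. Since $\theta\neq1$, we also have $G(q_2)\neq0$.

Next we show that $\Phi,G_1,G_2$ cut out $\cA$ as a scheme. All three vanish on $\cA$. On $Q\setminus\{q_1,q_2\}$, the zeros of $G_1$ are the ten points $p(\pm\lambda_i)$, and they are simple. Near $q_1$ and $q_2$, the form $G_2$ generates the ideal $(z)$. At $q_1$ we have $G_1\equiv\beta y$ modulo $(z,y^2)$. At $q_2$ we have $G_1\equiv\beta''x$ modulo $(z,x^2)$ for some $\beta''$. Here $\beta''\neq0$, because $\res G_1$ has a simple zero at $\mu=-1$ while $u$ and $x^2$ have double zeros. So the three quartics generate the maximal ideal at $q_1$ and at $q_2$.

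The three quartics have no linear syzygy. Suppose $\ell_0\Phi+\ell_1G_1+\ell_2G_2=0$ with linear forms $\ell_i$. Restricting to $Q$ gives
$$\ell_1=-(\lambda+\theta^{-1}\lambda^{-1})\,\ell_2.$$
The form $\ell_2=ax+by+cz$ restricts to $a\lambda^2+c\lambda+b+c\lambda^{-1}-a\lambda^{-2}$, and the restriction of $\ell_1$ has the same shape. The coefficient of $\lambda^3$ gives $a=0$. The coefficients of $\lambda^{\pm2}$ then give $c(1+\theta^{-1})=0$, and those of $\lambda^{\pm1}$ give $b(1-\theta^{-1})=0$. Hence $\ell_2=0$, and then $\ell_1=\ell_0=0$.

Finally, the three quartics define an exact sequence
$$0\to\cE\to\OO_{\P^2}(2)^3\to\mathcal I_\cA(6)\to0,$$
in which $\cE$ is locally free of rank $2$ with $c_1(\cE)=c_2(\cE)=0$. We have just shown that $H^0(\cE(-1))=0$. By Serre duality $H^2(\cE)=0$, so $h^0(\cE)\geq\chi(\cE)=2$. A nonzero section of $\cE$ cannot vanish along a curve. Since $c_2(\cE)=0$, it vanishes nowhere. Thus $\cE$ is an extension of $\OO$ by $\OO$, so $\cE\cong\OO^2$. Taking global sections of all twists of the sequence gives the resolution.
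\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-twelve} and \ref{thm-values}]
By Proposition \ref{prop-gens} and \eqref{eq-GHV}, we have $\hr(I_\cA)=4/\ha(I_\cA)$ whenever $\theta\neq\pm1$. Theorem \ref{thm-twelve} now follows from Corollary \ref{cor-A} with $\lambda_i=i+1$. Theorem \ref{thm-values} follows from Corollary \ref{cor-values}.
\end{proof}

The same irrational value occurs with any prescribed symmetry, for instance that of the Klein or the Wiman group.

\begin{corollary}
For every finite group $\Gamma\subset\GL_3(\overline\Q)$ there is a $\Gamma$-invariant finite subset of $\P^2(\overline\Q)$ with irrational Waldschmidt constant and with asymptotic resurgence $(56-2\sqrt{10})/43$.
\end{corollary}

\begin{proof}
Choose three $\Gamma$-invariant forms over $\overline\Q$ of the same degree $e$ with no common zero. After a general linear change of these forms, the morphism $\P^2\to\P^2$ they define is \'etale over the twelve points of Theorem \ref{thm-twelve}. Let $\varphi:S\to S$ be the corresponding flat homomorphism, and let $J$ be the ideal of the preimage of the twelve points.

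The ideal of each point extends under $\varphi$ to the ideal of a reduced complete intersection, whose ordinary and symbolic powers agree. Flat extension commutes with finite intersections, so $J^{(m)}=\varphi(I^{(m)})S$ for all $m$. Hence $J$ is generated in degree $4e$, and $\ha(J)=e\,\ha(I)$. Now apply \eqref{eq-GHV}.
\end{proof}

\section{Positive characteristic}\label{sec-posChar}

Over $\overline\F_p$ the number $\theta$ is always a root of unity, so the curves of \S\ref{sec-unexpected} cannot be avoided. We use the group of all sign changes instead of a single reflection. Let $p$ be odd and put $K=\overline\F_p$.

Fix a nodal plane cubic over $K$, and identify its smooth locus with the group $K^*$, taking a flex as the identity. If a plane curve misses the node, then the product of its intersection points with the cubic, counted with multiplicity, is $1$. For distinct points $a_1,a_2,a_3,b_1,\ldots,b_7\in K^*$, let $Y$ be the blowup of the plane at these ten points. Write $H$ for the class of a line, $f_i$ and $e_j$ for the exceptional curves over $a_i$ and $b_j$, and $f=\sum f_i$, $e=\sum e_j$. The strict transform $D=3H-f-e$ of the cubic is anticanonical, and $D^2=-1$.

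\begin{proposition}\label{prop-charp}
The ten points can be chosen so that $a_1,a_2,a_3$ are the vertices of a triangle whose sides contain no $b_j$, and so that
$$T=(21-\sqrt{21})H-(7-\sqrt{21})f-6e$$
is nef on $Y$.
\end{proposition}

\begin{proof}
Write $\zeta_n$ for a primitive $n$th root of unity. Put $(\zeta,\zeta')=(\zeta_7,1)$ if $p\neq7$, and $(\zeta,\zeta')=(\zeta_9^3,\zeta_9)$ if $p=7$. We will choose the points in the irreducible variety
$$\Theta=\{(a,b)\in(K^*)^{10}:a_1a_2a_3=\zeta,\ b_1\cdots b_7=\zeta'\}.$$

We have $T^2=T\cdot D=0$ and $T\cdot H>0$. The class $P=H+3D$ is orthogonal to $D$, so it is nef, and $P^2=10$. Call an integral class $R=dH-\sum k_if_i-\sum m_je_j$ \emph{bad} if
$$R^2=-2,\qquad R\cdot D=0,\qquad R\cdot T<0\leq R\cdot P.$$
Let $\chi_R$ be the function $\prod a_i^{k_i}\prod b_j^{m_j}$ on $\Theta$. If $T$ is not nef, then Lemma \ref{lem-nef} gives a curve of bad class $R$ which is disjoint from $D$, and then $\chi_R(a,b)=1$. We show that bad classes give only finitely many functions $\chi_R$, and that none of them is identically $1$.

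Write a bad class as an orthogonal sum $R=R_0+v$, where $R_0$ is obtained by replacing the $k_i$ and the $m_j$ by their respective averages. Then $R_0\cdot T<0\leq R_0\cdot P$, which forces $R_0^2<0$. So $-v^2<2$, and the differences $k_i-k_1$ and $m_j-m_1$ are bounded. Since
$$\chi_R=\zeta^{k_1}\zeta'^{\,m_1}\prod_i a_i^{k_i-k_1}\prod_j b_j^{m_j-m_1},$$
only finitely many functions arise.

Such a function is nonconstant on $\Theta$ unless all $k_i$ equal some $k$ and all $m_j$ equal some $m$. In that case $R\cdot D=0$ gives $m=3l$ and $d=k+7l$ for an integer $l$, and $R^2=-2$ becomes
$$k^2-7kl+7l^2=1.$$
Reducing modulo $7$ and modulo $3$ shows that $7\nmid k$ and $3\nmid k+l$. The constant $\chi_R$ equals $\zeta_7^k$ if $p\neq7$ and $\zeta_9^{3(k+l)}$ if $p=7$, so it is not $1$.

Hence there is a nonempty open subset of $\Theta$ on which $\chi_R\neq1$ for every bad class $R$. The conditions that the ten points be distinct, and that $a_ia_{i'}b_j\neq1$ for $i\neq i'$, also define a nonempty open subset. Any $K$-point of the intersection has the required properties. The points $a_i$ are not collinear because $\zeta\neq1$.
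\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-finite}]
Choose points as in Proposition \ref{prop-charp}, and coordinates in which $a_1,a_2,a_3$ are the coordinate points. The map
$$\psi:[x:y:z]\mapsto[x^2:y^2:z^2]$$
is \'etale over each $b_j$. The preimage of the ten points therefore consists of the three coordinate points and $28$ others. All of them are defined over some finite field. Let $I$ be their radical ideal.

Let $G\in I^{(m)}$ be a nonzero form of degree $d$. The product of the four forms $G(\pm x,\pm y,z)$ is the pullback under $\psi$ of a form of degree $2d$. That form is $2m$-uple at each $a_i$ and $4m$-uple at each $b_j$. Intersecting the effective class $2dH-2mf-4me$ with $T$ gives
$$\frac dm\geq\frac{105-3\sqrt{21}}{21-\sqrt{21}}=\frac{51+\sqrt{21}}{10}.$$

For the opposite bound, apply Lemma \ref{lem-upper} to the sextic obtained by pulling back the cubic. Take $t=21-\sqrt{21}$ and $a=\sqrt{21}-4$. Take $(k_i,w_i)=(2,7-\sqrt{21})$ at the coordinate points and $(k_i,w_i)=(1,3)$ at the other $28$ points. The resulting bound is again $(105-3\sqrt{21})/(21-\sqrt{21})$.
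\end{proof}

\begin{thebibliography}{FGHLMS}

\bibitem[BDHHSS]{BDHHSS} Th.~Bauer, S.~Di Rocco, B.~Harbourne, J.~Huizenga, A.~Seceleanu and T.~Szemberg, \emph{Negative curves on symmetric blowups of the projective plane, resurgences and Waldschmidt constants}, arXiv:1609.08648.

\bibitem[CHMR13]{CHMR13} C.~Ciliberto, B.~Harbourne, R.~Miranda and J.~Ro\'e, \emph{Variations on Nagata's conjecture}, in: A Celebration of Algebraic Geometry, Clay Math. Proc. 18 (2013).

\bibitem[dF10]{dF10} T.~de Fernex, \emph{On the Mori cone of blow-ups of the plane}, preprint, 2010.

\bibitem[DR]{DR} C.~Dionne and M.~Roth, \emph{Seshadri constants on $\P^1\times\P^1$, and applications to the symplectic packing problem}, preprint.

\bibitem[FGHLMS]{FGHLMS} \L.~Farnik, J.~Gwo\'zdziewicz, B.~Hejmej, M.~Lampa-Baczy\'nska, G.~Malara and J.~Szpond, \emph{Initial sequences and Waldschmidt constants of planar point configurations}, arXiv:1607.01031.

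\bibitem[GHV13]{GHV13} E.~Guardo, B.~Harbourne and A.~Van Tuyl, \emph{Asymptotic resurgences for ideals of positive dimensional subschemes of projective space}, Adv. Math. 246 (2013).

\bibitem[Ha97]{Ha97} B.~Harbourne, \emph{Anticanonical rational surfaces}, Trans. Amer. Math. Soc. 349 (1997).

\bibitem[HaHu13]{HaHu13} B.~Harbourne and C.~Huneke, \emph{Are symbolic powers highly evolved?}, J. Ramanujan Math. Soc. 28A (2013).

\bibitem[Ito26]{Ito26} A.~Ito, \emph{Nagata's conjecture and multipoint Seshadri constants via Newton--Okounkov bodies}, arXiv:2612.12634.

\bibitem[LU26]{LU26} A.~Laface and L.~Ugaglia, \emph{Irrational Seshadri constants from dihedral orbits}, arXiv:2609.26521.

\bibitem[Les14]{Les14} J.~Lesieutre, \emph{The diminished base locus is not always closed}, Compos. Math. 150 (2014).

\bibitem[Lo81]{Lo81} E.~Looijenga, \emph{Rational surfaces with an anti-canonical cycle}, Ann. of Math. 114 (1981).

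\bibitem[OAI26]{OAI26} OpenAI, \emph{Nagata's conjecture for plane curves}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[TVV11]{TVV11} D.~Testa, A.~V\'arilly-Alvarado and M.~Velasco, \emph{Big rational surfaces}, Math. Ann. 351 (2011).

\bibitem[Tev26]{Tev26} J.~Tevelev, \emph{On OpenAI's proof of the Nagata conjecture}, arXiv:2610.30050.

\bibitem[To08]{To08} B.~Totaro, \emph{Hilbert's 14th problem over finite fields and a conjecture on the cone of curves}, Compos. Math. 144 (2008).

\end{thebibliography}

\end{document}
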